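\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
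\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}

\title{Fubini's theorem for arbitrary sets and the consistent reflection of outer measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is \emph{thick} for a probability measure if its outer measure is $1$. We prove that the following is consistent with $ZFC$. For every atomless Borel probability measure $\la$ on a Polish space and every analytic family $\iF$ of such measures, each $\la$-thick set is thick for some member of $\iF$ if and only if $\iF$ has a random element $\mu$ with $\mathbb{E}\mu^n\ll\la^n$ for all $n$. In the same model, the Fubini formula $\la^*(X)=\mathbb{E}^*\mu^*(X)$, where $\la=\mathbb{E}\mu$, holds for \emph{all} sets $X$ exactly when this moment condition is satisfied. For example, consistently, a planar set is null (or measurable) as soon as it is null (or measurable) on the graph of every entire function. This strengthens the theorem of Ros\l anowski and Shelah on sup-measurable functions, and gives a measure analogue of a theorem of Burke.

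We also find an exact criterion for the reflection of non-meagreness. In particular, the reflection theorem of Elekes and Stepr\=ans holds on the real line, which answers one of their questions.
\end{abstract}

\section{Introduction}

\subsection{Sections of arbitrary sets}

To what extent is the size of a possibly non-measurable set determined by the size of its sections? We begin with some known answers. For a Polish space $S$, let $\Prob(S)$ be the Polish space of Borel probability measures on $S$. We write $\mu^*$ for the outer measure and $\mu^n$ for the $n^{th}$ power of $\mu$.

\begin{definition}
A set is \emph{$\mu$-thick} if it meets every compact set of positive $\mu$-measure. For $\mu\in\Prob(S)$ this means that its outer measure is $1$.
\end{definition}

\begin{theorem}[Sierpi\'nski \cite{Si}]\label{t:Si}
There is a Lebesgue thick subset of the plane with no three collinear points.
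\end{theorem}

So sections by lines say nothing. Under the Continuum Hypothesis, no other family of small sections does any better.

\begin{claim}\label{c:CH}
Assume the Continuum Hypothesis, and let $\la\in\Prob(S)$ be atomless. Then some $\la$-thick set is null for every atomless measure singular to $\la$.
\end{claim}

\begin{proof}
List the null $G_\delta$ sets as $N_\alpha$ and the compact sets of positive measure as $K_\alpha$ $(\alpha<\om_1)$. Choose $x_\alpha\in K_\alpha\sm\bigcup_{\beta\le\alpha}N_\beta$. These points form a thick set, and each null set contains only countably many of them.
\end{proof}

In other models, sufficiently flexible curves do detect large sets.

\begin{theorem}[Ros\l anowski--Shelah \cite{RS}]\label{t:RS}
It is consistent that a function $\Phi:\RR^2\to\RR$ is Lebesgue measurable whenever $x\mapsto\Phi(x,f(x))$ is Lebesgue measurable for every measurable $f:\RR\to\RR$.
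\end{theorem}

The functions $f$ in the proof come from continuous maps between zero-dimensional spaces, added by a creature forcing built for this purpose. For Baire category much more regular curves are known to suffice. A real function is called \emph{entire} if it is the restriction of an entire function.

\begin{theorem}[Burke \cite{Bu}]\label{t:Bu}
It is consistent that every everywhere non-meagre subset of the plane is everywhere non-meagre in the graph of some entire function.
\end{theorem}

\subsection{The reflection problem}

Elekes and Stepr\=ans \cite{ES} came to the same kind of question from the definition of Haar null sets and Problem FC on Fremlin's list. In their terminology, $\mu\in\Prob(\RR)$ \emph{reflects the positive measure of} $X$ if $\mu^*(X+t)>0$ for some $t$. They found in $ZFC$ a measure that fails to do this for some non-null set. They asked whether an atomless singular measure can consistently do it for all non-null sets, and they proved a category version of this in the group $\prod_m\mathbb{Z}_{m+3}$. The questions about lines, curves and translates have a common form.

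\begin{definition}
A family $\iF\su\Prob(S)$ \emph{reflects} $\la\in\Prob(S)$ if every $\la$-thick set is $\mu$-thick for some $\mu\in\iF$.
\end{definition}

\begin{problem}
Which families of measures can consistently reflect $\la$?
\end{problem}

Theorem \ref{t:Si} points to an obstruction. Three points of a line satisfy a relation that almost no triple of points of the plane satisfies. We show that, consistently, such relations are the only obstruction.

\begin{definition}
A \emph{random measure} on $S$ is an element $\rho$ of $\Prob(\Prob(S))$. Its \emph{moments} are the measures $\rho^{[n]}=\int\mu^n\,d\rho(\mu)$ on $S^n$. We call $\rho$ \emph{$\la$-smooth} if $\rho^{[n]}\ll\la^n$ for every $n\ge1$.
\end{definition}

For $\non(\iN)$ and $\cov(\iN)$ see \cite{BJ}.

\begin{theorem}[First Main Theorem]\label{t:first}
It is consistent with $ZFC$ that $\non(\iN)<\cov(\iN)$ and the following holds. Let $S$ be a Polish space, $\la\in\Prob(S)$ be atomless, and $\iF\su\Prob(S)$ be an analytic family of atomless measures. Then the following are equivalent.
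\begin{enumerate}[(1)]
\item $\iF$ reflects $\la$.
\item Whenever $X_i\su S^{n_i}$ is $\la^{n_i}$-thick for every $i\in\om$, there is $\mu\in\iF$ such that $X_i$ is $\mu^{n_i}$-thick for every $i$.
\item Whenever $N_n\su S^n$ is a $\la^n$-null Borel set for every $n\ge1$, there is $\mu\in\iF$ such that $\mu^n(N_n)=0$ for every $n$.
\item Some $\la$-smooth random measure is concentrated on $\iF$.
\end{enumerate}
\end{theorem}

Condition (3) is just (2) for Borel sets, and we prove in $ZFC$ that it is equivalent to (4). Thus a single model satisfies every instance of (2) that is not already refuted by Borel sets. The implication $(1)\Rightarrow(3)$ holds whenever $\non(\iN)<\cov(\iN)$. We do not know whether it holds in $ZFC$.

The next three corollaries hold in the model of Theorem \ref{t:first}. The first determines exactly when Fubini's theorem is valid for arbitrary sets. The upper integral $\int^*$ is the infimum of the integrals of Borel majorants.

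\begin{corollary}\label{c:Fubini}
Let $\rho$ be a random measure concentrated on atomless measures, and let $\la=\rho^{[1]}$. Then
\begin{equation}\label{e:Fubini}
\la^*(X)=\int^*\mu^*(X)\,d\rho(\mu)\quad\text{for every }X\su S
\end{equation}
if and only if $\rho$ is $\la$-smooth. In this case a set is $\la$-measurable if and only if it is $\mu$-measurable for $\rho$-a.e.\ $\mu$.
\end{corollary}

The second strengthens Theorem \ref{t:RS} and contains the measure analogue of Theorem \ref{t:Bu}. For $X\su\RR^2$ put $X_f=\{x:(x,f(x))\in X\}$.

\begin{corollary}\label{c:entire}
Let $X\su\RR^2$ and $\Phi:\RR^2\to\RR$. All notions refer to Lebesgue measure.
\begin{enumerate}[(a)]
\item If $X$ is thick, then $X_f$ is thick for some entire $f$.
\item If $X_f$ is null for every entire $f$, then $X$ is null. In particular, every purely unrectifiable planar set is null.
\item If $x\mapsto\Phi(x,f(x))$ is measurable for every entire $f$, then $\Phi$ is measurable.
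\end{enumerate}
\end{corollary}

By Claim \ref{c:CH}, each of these statements is independent of $ZFC$. The third corollary returns to the setting of \cite{ES}.

\begin{corollary}\label{c:trans}
\begin{enumerate}[(a)]
\item An atomless $\mu\in\Prob(\RR)$ reflects the positive measure of every non-null set if and only if there is a Borel set $E$ with $\mu(E)>0$ such that, for every $n$, the image of $(\mu|_E)^{n+1}$ under
\[
\Delta_n(x_0,\dots,x_n)=(x_1-x_0,\dots,x_n-x_0)
\]
is absolutely continuous. This holds if the Fourier transform of $\mu$ lies in $L^p$ for all $p>2$, and so for some singular measures.
\item A set $X\su2^\om$ is null if and only if there is an atomless $\nu\in\Prob(2^\om)$ such that $\nu^*(g[X])=0$ for every isometry $g$ of $2^\om$.
\end{enumerate}
\end{corollary}

Our second result is the category analogue. Families of compact sets are considered in the Hausdorff metric. The Erd\H os--Kakutani set is the compact nullset
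\[
C_{EK}=\Big\{\sum_{m\ge3}\frac{d_m}{m!}:d_m\in\{0,\dots,m-2\}\Big\}.
\]

\begin{theorem}[Second Main Theorem]\label{t:second}
It is consistent with $ZFC$ that for every $d\ge1$ and every analytic family $\iF$ of non-empty perfect compact subsets of $\RR^d$ the following are equivalent.
\begin{enumerate}[(1)]
\item Every everywhere non-meagre $X\su\RR^d$ is everywhere non-meagre in some $K\in\iF$.
\item Whenever $N_n\su(\RR^d)^n$ is meagre for every $n\ge1$, there is $K\in\iF$ such that $N_n\cap K^n$ is meagre in $K^n$ for every $n$.
\end{enumerate}
In this model every non-meagre subset of $\RR$ is relatively non-meagre in some translate of $C_{EK}$.
\end{theorem}

The last sentence answers the final problem of \cite{ES}.

\bigskip

We close the introduction with related results and the sources of our methods. The closest earlier work on measure is \cite{RS}. Burke and Miller \cite{BM} deduced from it that, consistently, every non-null set is non-null for the canonical measure of some perfect nullset. For category, particular families were treated in \cite{Ba,BM,Bu,CS,ES}, and Elekes and P\'alfy \cite{EP} recently showed that in the Miller model the failure of the Baire property reflects to nowhere dense Cantor sets.

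Instead of a combinatorial poset for each family, we force with the Borel sets of measures that satisfy (3), in the framework of Zapletal \cite{Za}. The main point is that the fusion needed for properness can be obtained from the Hahn--Banach theorem. The equivalence of (3) and (4) is in the spirit of Kellerer's duality theorem for marginals \cite{Kel}. A similar use of convexity appears in the theory of sets of uniqueness \cite{KL}. The proof of Lemma \ref{l:support} is the usual argument for sublinear functionals with the Fatou property \cite{De}, and the idea of using absoluteness in Lemma \ref{l:abs} comes from Kellner and Shelah \cite{KS}.

Every atomless $\la\in\Prob(S)$ is carried to the coin-tossing measure on $2^\om$ by a Borel isomorphism \cite[17.41]{Ke}. Conditions (1)--(4) of Theorem \ref{t:first} are invariant under such maps. Hence in the proofs of Sections \ref{s:neg}--\ref{s:pos} we take $S=2^\om$ with the coin-tossing measure $\la$, and say \emph{smooth} for $\la$-smooth.

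\section{The negative result: Relations of measure zero}\label{s:neg}

For $c:2^{<\om}\to2$ define $g_c:2^\om\to2^\om$ by $g_c(x)(k)=x(k)+c(x|k)\bmod 2$. This is a measure preserving isometry of $2^\om$ onto itself. A \emph{random} $c$ has independent fair values.

\begin{lemma}\label{l:isom}
If $x_1,\dots,x_n$ are distinct and $c$ is random, then the law of $(g_c(x_1),\dots,g_c(x_n))$ is absolutely continuous with respect to $\la^n$.
\end{lemma}

\begin{proof}
Take $m$ such that the sequences $x_i|m$ are distinct. The bits $g_c(x_i)(k)$ with $i\le n$ and $k\ge m$ are fair, independent, and independent of the finitely many remaining bits.
\end{proof}

Given sets $N_n\su S^n$ $(n\ge1)$, call $X$ \emph{free} if no $n$-tuple of distinct points of $X$ belongs to $N_n$, for any $n$.

\begin{theorem}\label{t:free}
Let $\la\in\Prob(S)$ be atomless and let the $N_n\su S^n$ be $\la^n$-null Borel sets.
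\begin{enumerate}[(a)]
\item If $\non(\iN)<\cov(\iN)$, then there is a free $\la$-thick set.
\item If $X$ is free and $\mu\in\Prob(S)$ is atomless, then $\mu^*(X)^n+\mu^n(N_n)\le1$ for every $n$.
\end{enumerate}
In particular, $\non(\iN)<\cov(\iN)$ gives $(1)\Rightarrow(3)$ in Theorem \ref{t:first}.
\end{theorem}

\begin{proof}
(a) Closing a non-null set of size $\non(\iN)$ under finite changes, we get a thick set $X_0$ of the same size. By Lemma \ref{l:isom}, for each tuple of distinct points of $X_0$ only a nullset of $c$'s send it into $N_n$. These nullsets are fewer than $\cov(\iN)$, so some $c$ avoids them all. Then $g_c[X_0]$ is thick and free.

(b) By Fubini's theorem and induction, a Borel set containing $X^n$ has $\mu^n$-measure at least $\mu^*(X)^n$. Apply this to the complement of $N_n$ together with the $\mu^n$-null set of tuples with a repetition.
\end{proof}

\section{A duality theorem}\label{s:dual}

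Let $T=\Prob(2^\om)$, a compact metrizable space. Let $Y$ be the topological sum of the spaces $(2^\om)^n$, $n\ge1$. For $\mu\in T$ define
\[
\hat\mu=\sum_{n\ge1}2^{-n}\mu^n\in\Prob(Y),
\]
and write $\hat\mu(g)=\int g\,d\hat\mu$. The map $\mu\mapsto\hat\mu(g)$ is Borel for bounded Borel $g$, and continuous for bounded continuous $g$.

A random measure $\rho$ is smooth if and only if $\hat\rho=\int\hat\mu\,d\rho(\mu)$ satisfies $\hat\rho\ll\hat\la$. This is a Borel condition on $\rho$, because the $\varepsilon$-$\delta$ form of absolute continuity need only be checked on compact open sets. The normalised restriction of a smooth $\rho$ to a set of positive measure is smooth.

\begin{definition}
Let $\iI$ consist of those $A\su T$ for which there is a Borel set $N\su Y$ with $\hat\la(N)=0$ and $\hat\mu(N)>0$ for every $\mu\in A$. Sets outside $\iI$ are called \emph{positive}.
\end{definition}

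Clearly $\iI$ is a $\sigma$-ideal, and its members are null for every smooth $\rho$. Condition (3) of Theorem \ref{t:first} says that $\iF$ is positive. So $(4)\Rightarrow(3)$, and the next theorem gives the converse.

\begin{theorem}\label{t:dual}
Every positive analytic set $\iF\su T$ has a compact subset carrying a smooth random measure.
\end{theorem}

There is no random measure to start from, so we first construct candidates for the density of $\hat\rho$. All function spaces are real. For a positive set $A$ and $g\in L^\infty(\hat\la)$ let
\[
\psi_A(g)=\min\big\{c\in\RR:\{\mu\in A:\hat\mu(g)>c\}\in\iI\big\}.
\]
Changing a bounded Borel representative of $g$ on a $\hat\la$-null set changes $\hat\mu(g)$ only for a set of $\mu$'s in $\iI$. Hence $\psi_A$ is well defined. It is finite and sublinear. Put
\[
\Gamma(A)=\Big\{h\in L^1(\hat\la):\int gh\,d\hat\la\le\psi_A(g)\text{ for every }g\in L^\infty(\hat\la)\Big\}.
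\]
Using both $g$ and $-g$, we see that for $h\in\Gamma(A)$ and bounded Borel $g$,
\begin{equation}\label{e:between}
\inf_{\mu\in A}\hat\mu(g)\le\int gh\,d\hat\la\le\sup_{\mu\in A}\hat\mu(g).
\end{equation}

\begin{lemma}\label{l:support}
If $A$ is positive, then $\psi_A(g)=\sup_{h\in\Gamma(A)}\int gh\,d\hat\la$ for every $g$. In particular $\Gamma(A)\ne\emptyset$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, a weak$^*$ lower semicontinuous sublinear functional is the supremum of the weak$^*$ continuous linear functionals below it. So we must show that the convex set $\{g:\psi_A(g)\le c\}$ is weak$^*$ closed. By the Krein--\v Smulian theorem it is enough to consider its intersection $B$ with a closed ball. If $B$ is norm closed in $L^2(\hat\la)$, then it is weakly closed there by convexity, and hence weak$^*$ closed in $L^\infty(\hat\la)$.

So let $g_j\in B$ tend to $g$ in $L^2$. Passing to a subsequence, we may assume that the $g_j$ are uniformly bounded Borel functions converging to $g$ outside a $\hat\la$-null Borel set $N$. For all $\mu\in A$ outside a set in $\iI$ we have $\hat\mu(N)=0$ and $\hat\mu(g_j)\le c$ for every $j$. Dominated convergence gives $\hat\mu(g)\le c$ for these $\mu$. Thus $g\in B$.
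\end{proof}

The next lemma allows us to pass to a dense family of smaller sets while hardly changing the density. By $\cconv$ we mean the norm closed convex hull in $L^1(\hat\la)$.

\begin{lemma}\label{l:hull}
Let $A$ be positive and let $\iD$ be a family of positive sets. Suppose that every Borel set $B$ for which $A\cap B$ is positive contains a member of $\iD$. Then $\Gamma(A)\su\cconv\bigcup_{A'\in\iD}\Gamma(A')$.
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem and Lemma \ref{l:support} give $g$ and $c$ such that $\psi_A(g)>c\ge\psi_{A'}(g)$ for every $A'\in\iD$. The Borel set $B=\{\mu:\hat\mu(g)>c\}$ meets $A$ in a positive set, so it contains some $A'\in\iD$. But $A'\su B$ and $\psi_{A'}(g)\le c$ imply $A'\in\iI$.
\end{proof}

\begin{lemma}[Fusion]\label{l:fusion}
Let $Z$ be a complete separable metric space and $\pi:Z\to T$ be continuous. Let $\iD_0\ne\emptyset,\iD_1,\dots$ be families of subsets of $Z$ with positive images. Suppose that for $k\ge1$ the members of $\iD_k$ have diameter at most $2^{-k}$, and that for all $k\ge0$ and $A\in\iD_k$,
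\begin{equation}\label{e:hull}
\Gamma(\pi[A])\su\cconv\bigcup\{\Gamma(\pi[A']):A'\in\iD_{k+1},\ A'\su A\}.
\end{equation}
Then there is a compact set $L\su Z$ such that $\pi[L]$ carries a smooth random measure, and every point of $L$ lies in $\bigcap_k\overline{A_k}$ for some decreasing sequence of sets $A_k\in\iD_k$.
\end{lemma}

\begin{proof}
We build a finitely branching tree, attaching to each node $s$ of level $k$ a set $A_s\in\iD_k$ and a function $h_s\in\Gamma(\pi[A_s])$. At the root these are arbitrary. By \eqref{e:hull} we can give $s$ finitely many successors $t$, with $A_t\su A_s$ and with weights $a_t>0$ of sum $1$, so that
\[
\Big\|h_s-\sum_ta_th_t\Big\|_1\le2^{-k}.
\]
Regarded as transition probabilities, the weights define a probability measure $m$ on the compact space of branches. The functions $H_k=\int h_{b|k}\,dm(b)$ satisfy $\|H_{k+1}-H_k\|_1\le2^{-k}$, so they converge to some $H\in L^1(\hat\la)$.

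For a branch $b$ let $z(b)$ be the unique point of $\bigcap_k\overline{A_{b|k}}$. The map $z$ is continuous. Let $L$ be its range and let $\rho$ be the image of $m$ under $\pi\circ z$.

Take a bounded continuous function $g$ on $Y$. The function $\varphi(u)=\widehat{\pi(u)}(g)$ is bounded and continuous on $Z$. By \eqref{e:between}, $\int gh_{b|k}\,d\hat\la$ lies between the infimum and the supremum of $\varphi$ on $A_{b|k}$, so it tends to $\varphi(z(b))$. Integrating in $b$ and using dominated convergence,
\[
\int gH\,d\hat\la=\lim_k\int gH_k\,d\hat\la=\int\varphi(z(b))\,dm(b)=\int g\,d\hat\rho.
\]
Thus $\hat\rho$ has density $H$, and $\rho$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Let $\pi$ be a continuous map of $Z=\om^\om$ onto $\iF$. Put $\iD_0=\{Z\}$, and for $k\ge1$ let $\iD_k$ consist of the Borel sets of diameter at most $2^{-k}$ with positive image. Suppose that $A\in\iD_k$, $B\su T$ is Borel and $\pi[A]\cap B$ is positive. Split $A\cap\pi^{-1}[B]$ into countably many Borel sets of diameter at most $2^{-k-1}$. One of them belongs to $\iD_{k+1}$. Hence Lemma \ref{l:hull} gives \eqref{e:hull}, and Lemma \ref{l:fusion} applies.
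\end{proof}

\section{The positive result}\label{s:pos}

\subsection{The forcing poset}

For a $\sigma$-ideal $\iH$ on a Polish space, $P_\iH$ denotes the Borel sets outside $\iH$, ordered by inclusion. Borel sets are reinterpreted through their codes in other models. The letter $M$ always denotes a countable elementary submodel of a large $H(\theta)$ containing the forcing in question. Define the Borel set
\[
\Gen(M)=\bigcap\Big\{\bigcup(D\cap M):D\in M\text{ is dense open in }P_\iH\Big\}.
\]

\begin{fact}[{\cite[Propositions 2.1.2, 2.2.2, 2.3.1]{Za}}]\label{f:Z}
\leavevmode
\begin{enumerate}[(a)]
\item $P_\iH$ adds a point $\dot z$ that lies in a ground model Borel set if and only if this set is in the generic filter.
\item $P_\iH$ is proper if and only if $p\cap\Gen(M)\notin\iH$ for all $M$ and all $p\in P_\iH\cap M$. Every condition contained in $\Gen(M)$ is $M$-generic.
\item If $P_\iH$ is proper and $p$ forces $\dot y$ to be a point of a given Polish space, then there are $q\le p$ and a Borel map $f$ on $q$ such that $q\Vdash\dot y=f(\dot z)$.
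\end{enumerate}
\end{fact}

In (c), if $(\dot z,\dot y)$ is forced to have a certain Borel property, then by (a) we may assume that $(z,f(z))$ has this property for every $z\in q$.

\begin{definition}
Let $\PP=P_\iI$. Its generic point is a measure on $2^\om$, denoted by $\dot\mu$.
\end{definition}

\subsection{Properness and preservation of outer measure}

\begin{lemma}\label{l:proper}
If $p\in\PP\cap M$, then $p\cap\Gen(M)$ carries a smooth random measure. Hence $\PP$ is proper.
\end{lemma}

\begin{proof}
Fix a compatible metric on $T$ in $M$, and list the dense open subsets of $\PP$ in $M$ as $D_1,D_2,\dots$. Let $\iE_k$ be the set of compact members of $D_k$ of diameter at most $2^{-k}$. Then $\iE_k\in M$, and $\iE_k$ is dense by Theorem \ref{t:dual}.

For $A\in\PP$, Lemma \ref{l:hull} applies to the family $\{A'\in\iE_k:A'\su A\}$. Since $L^1(\hat\la)$ is separable, a countable subfamily gives the same closed convex hull. If $A\in M$, we can take this subfamily in $M$, and then it is a subset of $M$.

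So the hypotheses of Lemma \ref{l:fusion} hold with $Z=T$, $\pi$ the identity, $\iD_0=\{p\}$ and $\iD_k=\iE_k\cap M$ for $k\ge1$. As the members of $\iE_k$ are closed, the resulting set $L$ is contained in $p\cap\Gen(M)$.
\end{proof}

For the iteration we need the standard strong form of preserving outer measure. Let $\iC$ be the set of sequences $f$ of clopen subsets of $2^\om$ with $\la(f(k))\le2^{-k}$ for all $k$. Write $f\sqsubset_nx$ if $x\notin f(k)$ for every $k\ge n$. Then $x$ is random over $M$ if and only if for each $f\in\iC\cap M$ there is $n$ with $f\sqsubset_nx$.

\begin{definition}\label{d:pres}
A forcing is \emph{preserving} if the following holds for every $M$ and every $x$ random over $M$. Suppose that $M$ contains names $\dot f_1,\dots,\dot f_l$ for elements of $\iC$, elements $f_1,\dots,f_l$ of $\iC$, and a decreasing sequence of conditions $(p_m)_{m\in\om}$ with $p_m\Vdash\dot f_i|m=f_i|m$ for all $i$ and $m$. Then some $M$-generic $q\le p_0$ forces that $x$ is random over $M[\dot G]$, and that $\dot f_i\sqsubset_nx$ whenever $f_i\sqsubset_nx$.
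\end{definition}

\begin{theorem}[{\cite{Go}, \cite[Section 6.3]{BJ}, \cite[Theorem 2.4]{GK}}]\label{t:iter}
Random forcing is preserving. A countable support iteration of proper preserving forcings has a dense subset that is preserving.
\end{theorem}

\begin{corollary}\label{c:thick}
After such an iteration, every $\mu$-thick set remains $\mu$-thick, for every atomless $\mu\in\Prob(S)$ of the ground model.
\end{corollary}

\begin{proof}
Let $X\su2^\om$ be non-null, $p$ be a condition and $\dot N$ be a name for a null $G_\delta$ set. Take $M$ containing $p$ and $\dot N$, and $x\in X$ random over $M$. Some $q\le p$ forces $x\notin\dot N$. So non-null sets remain non-null, and by isomorphism this holds for every atomless measure.

If $X$ is $\mu$-thick, then $X^\om$ is $\mu^\om$-thick \cite[254L]{Fr}, so the old set $X^\om$ is non-null in the extension. This would be impossible if $\mu^*(X)<1$ there.
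\end{proof}

We now show that $\PP$ is preserving. Fubini's theorem handles almost every $x$, and absoluteness will take us to every $x$ that is random over $M$. Let $\iW$ be the family of Borel sets $W\su T\times2^\om$ all of whose vertical sections $W_\mu$ are $\la$-null. For $p\in\PP$, a Borel set $U\su T\times2^\om$ and $x\in2^\om$ define the Borel set
\begin{equation}\label{e:R}
R_M(p,U,x)=\Big\{\mu\in p\cap\Gen(M):(\mu,x)\notin U\cup\bigcup(\iW\cap M)\Big\}.
\end{equation}

\begin{lemma}\label{l:abs}
Let $p,U\in M$ and suppose that $\la(U_\mu)\le\varepsilon$ for every $\mu$. There is a Borel set $E\in M$ with $\la(E)\le\varepsilon$ such that $R_M(p,U,x)$ is positive for every $x\notin E$ that is random over $M$. For a sequence of pairs $(p,U)$ that belongs to $M$, the sequence of the sets $E$ can be chosen in $M$.
\end{lemma}

\begin{proof}
Add a random real $\dot r$, and then collapse $2^{\mathfrak c}$ to $\om$ with finite conditions. In this extension the old $\PP$, the old family of its dense open subsets and the old $\iW$ are countable. So \eqref{e:R}, with the ground model in place of $M$ and $\dot r$ in place of $x$, defines a Borel set $\dot R$. Let $E$ be a Borel set representing the value, in the random algebra, of the statement
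\[
\text{``the collapse forces that $\rho(\dot R)=0$ for every smooth $\rho$''.}
\]
This definition does not involve $M$. By elementarity we can take $E\in M$, and likewise for sequences.

Let $x$ be random over $M$, let $\bar M$ be the transitive collapse of $M$, and let $H$ be generic over $\bar M[x]$ for its collapsing poset. In $\bar M[x][H]$ the name for the code of $\dot R$ evaluates to a code of $R_M(p,U,x)$. The existence of a smooth $\rho$ giving positive measure to a Borel set is a $\Sigma^1_1$ property of the code. It is therefore absolute between $\bar M[x][H]$ and $V$, whatever $H$ is. By the forcing theorem and Theorem \ref{t:dual},
\begin{equation}\label{e:E}
x\in E\iff R_M(p,U,x)\in\iI.
\end{equation}

By Lemma \ref{l:proper} there is a smooth $\rho$ on $p\cap\Gen(M)$. The Borel set $\{(\mu,x):\mu\in R_M(p,U,x)\}$ has $\rho\times\la$-measure at least $1-\varepsilon$. Hence $\rho(R_M(p,U,x))>0$ for a set of $x$'s of measure at least $1-\varepsilon$. Almost all of them are random over $M$, so \eqref{e:E} gives $\la(E)\le\varepsilon$.
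\end{proof}

\begin{lemma}\label{l:pres}
$\PP$ is preserving.
\end{lemma}

\begin{proof}
We use the notation of Definition \ref{d:pres}. Working in $M$, use Fact \ref{f:Z}(c) to choose conditions $p_m'\le p_m$ and Borel sets $U_m\su T\times2^\om$, with all vertical sections of measure at most $l2^{1-m}$, such that
\[
p_m'\Vdash(U_m)_{\dot\mu}=\bigcup_{i\le l}\bigcup_{k\ge m}\dot f_i(k).
\]
Let $(E_m)\in M$ be given by Lemma \ref{l:abs} for the pairs $(p_m',U_m)$. Then $\bigcap_mE_m$ is a nullset in $M$, so $x\notin E_m$ for some $m$. Thus $q=R_M(p_m',U_m,x)$ is an $M$-generic condition below $p_m$.

This $q$ forces $x\notin\dot f_i(k)$ for $k\ge m$, and $\dot f_i(k)=f_i(k)$ for $k<m$. So it forces $\dot f_i\sqsubset_nx$ whenever $f_i\sqsubset_nx$.

Finally, let $\dot N\in M$ be a name for a null $G_\delta$ set. The conditions that force $\dot N=W_{\dot\mu}$ for some fixed $W\in\iW$ form a dense set in $M$. As $q$ is $M$-generic, it forces that $\dot N=W_{\dot\mu}$ for some $W\in\iW\cap M$. By \eqref{e:R} it forces $x\notin\dot N$.
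\end{proof}

\subsection{The Main Lemma}

The reason for requiring all moments to be absolutely continuous is that this property survives conditioning on a sample.

\begin{lemma}[Main Lemma]\label{l:main}
If $X\su(2^\om)^n$ is $\la^n$-thick, then $\PP$ forces that $X$ is $\dot\mu^n$-thick.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot K$ to be a compact set disjoint from $X$ with $\dot\mu^n(\dot K)>0$. By Fact \ref{f:Z}(c) we may assume that there is a Borel map $\mu\mapsto K(\mu)$ on $p$ such that $p\Vdash\dot K=K(\dot\mu)$ and $\mu^n(K(\mu))>0$ for every $\mu\in p$. By Theorem \ref{t:dual}, $p$ carries a smooth $\rho$.

Define a measure on $T\times(2^\om)^n$ by $\Theta(C)=\int\mu^n(C_\mu)\,d\rho(\mu)$. Its second marginal is $\nu=\rho^{[n]}\ll\la^n$. Disintegrate it as $\Theta=\int\rho_x\times\delta_x\,d\nu(x)$, with $x\mapsto\rho_x$ Borel.

We claim that $\rho_x$ is smooth for $\nu$-a.e.\ $x$. For Borel sets $A\su(2^\om)^n$ and $B\su(2^\om)^k$,
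\[
\rho^{[n+k]}(A\times B)=\int1_A(x)\,\mu^k(B)\,d\Theta(\mu,x)=\int_A\rho_x^{[k]}(B)\,d\nu(x).
\]
So the measures $\rho_x^{[k]}$ form a disintegration of $\rho^{[n+k]}$ over the first $n$ coordinates. But $\rho^{[n+k]}$ has a density with respect to $\la^n\times\la^k$, and the normalised sections of this density give another disintegration. By uniqueness, $\rho_x^{[k]}\ll\la^k$ for $\nu$-a.e.\ $x$. This proves the claim.

Let $q_x=\{\mu\in p:x\in K(\mu)\}$. Then
\[
\int\rho_x(q_x)\,d\nu(x)=\int\mu^n(K(\mu))\,d\rho(\mu)>0.
\]
Hence the Borel set of those $x$ for which $\rho_x$ is smooth and $\rho_x(q_x)>0$ has positive $\nu$-measure, and so positive $\la^n$-measure. It therefore contains some $x\in X$. For this $x$ the set $q_x$ is a condition below $p$, and it forces $x\in\dot K$. This is a contradiction.
\end{proof}

\subsection{Putting the proof together}\label{s:model}

\begin{proof}[Proof of Theorem \ref{t:first}]
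Over a model of the Continuum Hypothesis, take the countable support iteration of length $\om_2$ that uses $\PP$ at even stages and random forcing at odd stages. Let $V_\alpha$ $(\alpha\le\om_2)$ be the resulting models.

The iterands are proper and of size $\mathfrak c$, so the usual facts apply (see \cite{BJ}). The iteration is $\aleph_2$-c.c., and $V_\alpha$ satisfies the Continuum Hypothesis for $\alpha<\om_2$. If $\alpha$ has uncountable cofinality, then every real of $V_\alpha$ appears earlier. Each $V_\beta$ is an extension of $V_\alpha$ $(\alpha<\beta)$ by an iteration of the same kind, so Corollary \ref{c:thick} applies to it by Lemma \ref{l:pres}.

In $V_{\om_2}$ the set $2^\om\cap V_0$ is thick, so $\non(\iN)=\aleph_1$. Any $\aleph_1$ null Borel sets are coded in an intermediate model, and a later random real avoids them. So $\cov(\iN)=\aleph_2$. We thus have $(1)\Rightarrow(3)\Rightarrow(4)$ by Theorems \ref{t:free} and \ref{t:dual}, and $(2)\Rightarrow(1)$ is trivial.

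It remains to prove $(4)\Rightarrow(2)$. Let $A\su\iF$ be a compact set carrying a smooth $\rho$, and let the thick sets $X_i$ be given. There is $\alpha<\om_2$ such that $A$ and $\rho$ are coded in $V_\alpha$, and each $X_i'=X_i\cap V_\alpha$ belongs to $V_\alpha$ and is thick there. This is the standard closing-off argument. By the chain condition we can take $\alpha$ of cofinality $\om_1$ so that, for each real appearing before stage $\alpha$, its membership in $X_i$ is decided before stage $\alpha$, and each compact set of positive measure coded before stage $\alpha$ contains a point of $X_i$ appearing before stage $\alpha$.

Smoothness is absolute, so $A$ is a condition of $\PP$ in every $V_\beta$ with $\beta\ge\alpha$. Since supports are countable, a density argument gives an even $\beta\ge\alpha$ such that $A$ is in the generic filter of stage $\beta$. Let $\mu$ be the measure added at this stage. Then $\mu\in A\su\iF$, and in particular $\mu$ is atomless.

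Each $X_i'$ is $\la^{n_i}$-thick in $V_\beta$ by Corollary \ref{c:thick}. It is $\mu^{n_i}$-thick in $V_{\beta+1}$ by the Main Lemma, and it stays so in $V_{\om_2}$ by Corollary \ref{c:thick} again. Hence so is $X_i$.
\end{proof}

\section{Proofs of the corollaries}

In this section we assume the statement of Theorem \ref{t:first}.

\begin{proof}[Proof of Corollary \ref{c:Fubini}]
Note that $\la$ is atomless. Suppose that $\rho$ is $\la$-smooth, and let $H$ and $H'$ be Borel $\la$-hulls of $X$ and $S\sm X$. The sets $X\cup(S\sm H)$ and $(S\sm X)\cup(S\sm H')$ are $\la$-thick. If $B$ is Borel and $\rho(B)>0$, then the family of atomless members of $B$ satisfies (4). So by (2), $B$ contains a $\mu$ for which both sets are $\mu$-thick, and thus
\begin{equation}\label{e:hulls}
\mu^*(X)=\mu(H),\qquad\mu^*(S\sm X)=\mu(H').
\end{equation}
It follows that every Borel majorant of $\mu\mapsto\mu^*(X)$ is at least $\mu(H)$ almost everywhere. Since $\mu\mapsto\mu(H)$ is itself such a majorant, with integral $\la^*(X)$, we obtain \eqref{e:Fubini}.

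If $X$ is not $\la$-measurable, then $\la(H)+\la(H')>1$. So $\mu(H)+\mu(H')>1$ on a set of positive $\rho$-measure. By \eqref{e:hulls}, every Borel subset of this set of positive measure contains a $\mu$ for which $X$ is not $\mu$-measurable. Conversely, a $\la$-measurable set is clearly $\mu$-measurable for almost every $\mu$.

Finally, suppose that $\rho^{[n]}(N)>0=\la^n(N)$ for some Borel set $N$. Theorem \ref{t:free} gives a $\la$-thick set $X$ with $\mu^*(X)\le(1-\mu^n(N))^{1/n}$ for every atomless $\mu$. The right-hand side has integral less than $1$, so \eqref{e:Fubini} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:entire}]
Let $\gamma$ be the standard Gaussian measure on $\RR$, and let $\mu_f$ be its image under $x\mapsto(x,f(x))$. The set $X$ is thick, null or measurable for $\mu_f$ exactly when $X_f$ has the same property for Lebesgue measure. The measures $\mu_f$ with $f$ entire form an analytic family of atomless measures.

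Let $\rho$ be the law of $\mu_f$ for the random entire function $f(x)=\sum_j\xi_jx^j/j!$, where the $\xi_j$ are independent standard Gaussians. If $x_1,\dots,x_n$ are distinct, then $(f(x_1),\dots,f(x_n))$ is a non-degenerate Gaussian vector, since the Vandermonde matrix is invertible. Hence every $\rho^{[n]}$ is equivalent to Lebesgue measure on $(\RR^2)^n$, and $\rho$ is $\rho^{[1]}$-smooth.

Now (a) follows from Theorem \ref{t:first}, and (b) follows from \eqref{e:Fubini}. For (c), apply the last assertion of Corollary \ref{c:Fubini} to the sets $\{\Phi>a\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:trans}]
(a) Suppose that $E$ is as stated, and let $\nu$ be $\mu|_E$ normalised. Let $\nu_t$ be its translate by $t$. If $x_0,\dots,x_n$ are independent with law $\nu$, and $t$ is an independent Gaussian, then $(x_0+t,\Delta_n(x_0,\dots,x_n))$ has an absolutely continuous law. Hence so does $(x_0+t,\dots,x_n+t)$. Thus the law of $\nu_t$ is $\gamma$-smooth.

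If $X$ is non-null, then the union of its rational translates is thick, and so is $\nu_t$-thick for some $t$. One of these translates has positive outer $\nu_t$-measure. Therefore some translate of $X$ has positive outer $\mu$-measure.

Conversely, let $Z_n\su\RR^n$ be a Lebesgue null Borel set carrying the singular part of the image of $\mu^{n+1}$ under $\Delta_n$. The sets $N_1=\emptyset$ and $N_{n+1}=\Delta_n^{-1}[Z_n]$ are null, so there is a thick free set $X$ by Theorem \ref{t:free}(a). Every translate of $X$ is free as well. Suppose that $\mu^*(X+t)>0$, and let $E$ be a Borel $\mu$-hull of $X+t$. Theorem \ref{t:free}(b), applied to $\mu|_E$ normalised, gives $(\mu|_E)^{n+1}(N_{n+1})=0$. So the image of $(\mu|_E)^{n+1}$ has no singular part.

Now let $h$ be the squared modulus of the Fourier transform of $\mu$. The squared $L^2$ norm of the Fourier transform of the image of $\mu^{n+1}$ is
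\[
\int h(\xi_1)\cdots h(\xi_n)\,h(-\xi_1-\dots-\xi_n)\,d\xi\le\|h\|_{(n+1)/n}^{n+1}
\]
by Young's inequality. If $h\in L^r$ for all $r>1$, this is finite, and we can take $E=\RR$. For a singular example, multiply the Riesz product $\prod_{k\ge1}(1+k^{-1/2}\cos4^kx)$ by a Gaussian density and normalise. The Riesz product is singular \cite[V.7]{Zy}, and its Fourier coefficients lie in $\ell^p$ for all $p>2$.

(b) If $X$ is null, take the coin-tossing measure for $\nu$. If $X$ is not null, its closure under finite changes is thick. For any atomless $\nu$, the image of $\nu$ under a random $g_c$ is a smooth random measure by Lemma \ref{l:isom}. So this closure is thick for one of these images. It is a countable union of isometric copies of $X$, hence $\nu^*(g[X])>0$ for some isometry $g$.
\end{proof}

\section{The category analogue}

\subsection{The forcing poset}

Let $S=\RR^d$, and let $\iK$ be the Polish space of non-empty compact subsets of $S$. Fix a countable base of $S$ containing $S$. A \emph{box} is a finite product of basic open sets. For a closed nowhere dense set $N\su S^n$ and a box $U\su S^n$ let
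\[
B(N,U)=\{K\in\iK:\emptyset\ne K^n\cap U\su N\}.
\]
Let $\iJ$ be the $\sigma$-ideal generated by these sets, and let $\QQ_d=P_\iJ$, with generic point $\dot K$. Condition (2) of Theorem \ref{t:second} says exactly that $\iF\notin\iJ$.

Each $B(N,U)$ is the intersection of an open and a closed set, so $\iJ$ is generated by closed sets. For such ideals, Solecki \cite{So} proved that every analytic set outside $\iJ$ contains a $G_\delta$ set outside $\iJ$.

A forcing is \emph{Cohen-preserving} if for every $M$, every condition $p\in M$ and every Cohen real $c$ over $M$, some $M$-generic $q\le p$ forces that $c$ is Cohen over $M[\dot G]$. Such forcings are proper, they preserve non-meagre subsets of perfect Polish spaces, and their class is closed under countable support iteration (see \cite[Section 6.3]{BJ} and \cite[Section 3.2]{ES}). The next lemma is a standard property of ideals generated by closed sets, cf.\ \cite[Section 4.1]{Za}.

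\begin{lemma}
$\QQ_d$ is Cohen-preserving.
\end{lemma}

\begin{proof}
Let $M$, $p$ and $c$ be as above. For a name $\dot U\in M$ for a dense open subset of $2^\om$, let $A(\dot U)$ be the union of those conditions in $M$ that force $\dot U$ to contain some fixed basic neighbourhood of $c$. Let $q$ be the intersection of $p$, $\Gen(M)$ and all the sets $A(\dot U)$. By Fact \ref{f:Z} it suffices to show that $q\notin\iJ$.

Let $C_k\in\iJ$ $(k\in\om)$ be closed. Any condition $r\in M$ can be extended within $M$ in each of the following ways.
\begin{enumerate}[(i)]
\item It can be extended into a given dense set that belongs to $M$.
\item It can be made disjoint from $C_k$. Indeed, $r\sm C_k\notin\iJ$ is a countable union of sets $r\cap O$ with $O$ basic open, and one of these is a condition.
\item It can be extended to one of the conditions whose union is $A(\dot U)$. Indeed, the basic open sets that some extension of $r$ forces into $\dot U$ have as their union a dense open set in $M$, which contains $c$.
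\end{enumerate}
Carry out all these countably many tasks along a decreasing sequence below $p$. The sequence generates an $M$-generic filter, so its members have a common point by Fact \ref{f:Z}(a), applied in the transitive collapse of $M$. This point lies in $q\sm\bigcup_kC_k$.
\end{proof}

\subsection{The Main Lemma}

Disintegration will be replaced by the following known variant of the Kuratowski--Ulam theorem (cf.\ the appendix of \cite{MT}).

\begin{lemma}\label{l:KU}
Let $e:Z\to Z'$ be a continuous map between Polish spaces under which preimages of nowhere dense sets are nowhere dense.
\begin{enumerate}[(a)]
\item If $V\su Z$ is open, then $\overline{e[V]}\sm e[V]$ is meagre.
\item If $H\su Z$ is meagre, then $H\cap e^{-1}(x)$ is meagre in $e^{-1}(x)$ for comeagre many $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the analytic set $e[V]$ is meagre in some non-empty open $O\su\overline{e[V]}$. Then $V\cap e^{-1}[O]$ is non-empty, open and meagre, which is impossible.

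(b) We may assume that $H$ is closed and nowhere dense. For basic open $V$ the sets $e[V]$ and $e[V\sm H]$ have the same closure, so $e[V]\sm e[V\sm H]$ is meagre by (a). If $x$ is outside all these sets, then $H$ is nowhere dense in $e^{-1}(x)$.
\end{proof}

\begin{lemma}\label{l:main2}
If $X\su S$ is everywhere non-meagre, then $\QQ_d$ forces that $X$ is everywhere non-meagre in $\dot K$.
\end{lemma}

\begin{proof}
Suppose not. By Fact \ref{f:Z}(c) there are a condition $p$, a basic open set $O$ and a Borel set $W\su\iK\times S$ such that every $K\in p$ meets $O$, the section $W_K$ is a meagre subset of $K$ for every $K\in p$, and
\[
p\Vdash X\cap O\cap\dot K\su W_{\dot K}.
\]
By Solecki's theorem we may assume that $p$ is $G_\delta$. After removing its relatively open subsets that lie in $\iJ$, we may also assume that no non-empty relatively open subset of $p$ lies in $\iJ$.

Consider the Polish spaces $Z_n=\{(K,y):K\in p,\ y\in K^n\}$ and the projections $e_n:Z_n\to S^n$. Take as basic open sets of $Z_n$ the sets $V=Z_n\cap(V'\times U)$, with $V'$ basic open in $p$ and $U$ a box. If such a $V$ is non-empty, then $N=\overline{e_n[V]}$ has non-empty interior. For otherwise the non-empty open set $\{K\in V':K^n\cap U\ne\emptyset\}$ would be contained in $B(N,U)$. So Lemma \ref{l:KU} applies to $e_n$.

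The lemma also applies to the projection $Z_1\to p$, which is open. If $W$ were comeagre in a non-empty open $V\su Z_1$, then Lemma \ref{l:KU}(b), applied to $V\sm W$, would make $W_K$ non-meagre in $K$ for some $K\in p$. Hence $W\cap Z_1$ is meagre in $Z_1$.

Let $p_x=\{K\in p:x\in K\}$, a closed subset of $p$. We claim that comeagre many $x\in S$ have the following properties.
\begin{enumerate}[(i)]
\item The set $\{K\in p_x:x\in W_K\}$ is meagre in $p_x$.
\item For every $n\ge1$ and every basic open $V\su Z_{n+1}$, the section of $e_{n+1}[V]\su S\times S^n$ at $x$ is empty or non-meagre.
\end{enumerate}
Property (i) is Lemma \ref{l:KU}(b) for $e_1$. For (ii), let $G$ be the interior of $\overline{e_{n+1}[V]}$, and let $G'$ be its projection to the first coordinate. The set $V\cap e_{n+1}^{-1}[G]$ is dense in $V$, so the section in (ii) is empty for $x\notin\overline{G'}$. By Lemma \ref{l:KU}(a) and the Kuratowski--Ulam theorem, it is non-meagre for all but meagre many $x\in G'$. As $G'$ is open, its boundary is nowhere dense. The claim follows.

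The set $e_1[Z_1\cap(p\times O)]$ is comeagre in some non-empty open set. So we can fix $x\in X\cap O$ that satisfies (i) and (ii), and for which $p_x\ne\emptyset$.

Every $B(N,U)$ is meagre in $p_x$. Otherwise, being $F_\sigma$, it contains a non-empty set $V'\cap p_x$ with $V'$ basic open. For $V=Z_{n+1}\cap(V'\times S\times U)$ the section in (ii) is then non-empty and contained in $N$, which is impossible.

By (i) and the Baire category theorem, $\{K\in p_x:x\notin W_K\}$ is therefore not in $\iJ$. This condition forces $x\in(X\cap O\cap\dot K)\sm W_{\dot K}$, a contradiction.
\end{proof}

\subsection{Putting the proof together}

\begin{proof}[Proof of Theorem \ref{t:second}]
Over a model of the Continuum Hypothesis, take a countable support iteration of length $\om_2$ in which each $\QQ_d$ is used at $\aleph_2$ stages. Let $V_\alpha$ be the intermediate models.

$(2)\Rightarrow(1)$. Let $X$ be everywhere non-meagre. By Solecki's theorem, $\iF$ contains a $G_\delta$ set $A\notin\iJ$. As in Subsection \ref{s:model}, there is $\alpha<\om_2$ such that $A$ is coded in $V_\alpha$, and $X'=X\cap V_\alpha$ belongs to $V_\alpha$ and is everywhere non-meagre there.

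A covering of $A$ by countably many sets $B(N,U)$ is upward absolute, so $A$ is a condition in every $V_\beta$ with $\beta\ge\alpha$. By density, the generic point $K$ of some stage $\beta\ge\alpha$ lies in $A$. The set $X'$ is everywhere non-meagre in $V_\beta$. By Lemma \ref{l:main2} it is everywhere non-meagre in $K$ in $V_{\beta+1}$, and the rest of the iteration preserves this.

$(1)\Rightarrow(2)$. We may assume that the $N_n$ are $F_\sigma$ and coded in some $V_\alpha$, $\alpha<\om_2$. Work in $V_\alpha$, where the Continuum Hypothesis holds. Choose an increasing chain of countable elementary submodels $M_\xi$ $(\xi<\om_1)$, containing these codes and together containing all reals. Along with it choose Cohen points $x_\xi\in S\cap M_{\xi+1}$ over $M_\xi$, visiting every basic open set uncountably often.

The set $X$ of these points is everywhere non-meagre, and remains so in $V_{\om_2}$. Tuples of distinct points of $X$ are Cohen over $M_0$, so $X$ is free for the $N_n$. By (1), $X$ is everywhere non-meagre in some $K\in\iF$. By the Kuratowski--Ulam theorem, $X^n$ is everywhere non-meagre in $K^n$. Since $K$ is perfect, the tuples with a repetition are nowhere dense in $K^n$. Hence the $F_\sigma$ set $N_n\cap K^n$ is meagre in $K^n$.

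\medskip

It remains to treat $C=C_{EK}$. We first show that if $U_0,\dots,U_n$ are non-empty relatively open subsets of $C$, then $\Delta_n[U_0\times\dots\times U_n]$ has non-empty interior. Let $C_k$ be the set of points of $C$ with $d_m=0$ for $m\le k$. For a large $k\ge2n+2$ there are $a_i$ with $a_i+C_k\su U_i$.

Let $z_1,\dots,z_n\in[0,1/(k+1)!)$, and write $z_i=\sum_{m>k+1}z_{i,m}/m!$ with integers $0\le z_{i,m}<m$. For $m>k+1$ choose $d_m\in\{0,\dots,m-2\}$ such that no $d_m+z_{i,m}$ is congruent to $m-2$ or $m-1$ modulo $m$. This excludes at most $2n$ values, so it is possible. Put $y=\sum_{m>k+1}d_m/m!\in C_k$.

When finite truncations of $y$ and $z_i$ are added, each carry is $0$ or $1$, so the digit $m-1$ never appears in position $m$. As $C_k$ is closed, $y+z_i\in C_k$. Hence the image under $\Delta_n$ contains all the points $(a_i-a_0+z_i)_{1\le i\le n}$, as required.

It follows that $\prod_iU_i+\RR(1,\dots,1)$ has non-empty interior. So $\prod_iU_i+J(1,\dots,1)$ is non-meagre for every open interval $J\ne\emptyset$, since countably many of its translates cover the former set.

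Now consider the $F_\sigma$ set $\{t:C+t\in B(N,U)\}$. If it contained an interval, then $N$ would contain a set of the form $\prod_iU_i+J(1,\dots,1)$. So it is meagre, and by the Baire category theorem $\{C+t:t\in\RR\}\notin\iJ$.

If $X\su\RR$ is non-meagre, the union of its rational translates is everywhere non-meagre. By (1) this union is non-meagre in some $C+t$. Hence so is one of the translates, and $X$ is non-meagre in a translate of $C$.
\end{proof}

\section{Open problems}

Three questions are left open by our arguments.

\begin{problem}
Is the implication $(1)\Rightarrow(3)$ of Theorem \ref{t:first} provable in $ZFC$? Is $(1)\Rightarrow(2)$ of Theorem \ref{t:second}?
\end{problem}

\begin{problem}
Can the equivalences of Theorems \ref{t:first} and \ref{t:second} hold in the same model?
\end{problem}

\begin{problem}
Is the conclusion of Corollary \ref{c:Fubini} consistent with $\mathfrak c>\aleph_2$?
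\end{problem}

\end{document}
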